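\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Sub}{\mathcal S}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ext}{\mathrm{ext}}

\title{Equivariant CohFTs for infinite groups, and their integral forms}
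\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gromov--Witten invariants of a smooth projective variety form a $\Gamma$-equivariant CohFT for every group $\Gamma$ which acts on the variety and preserves an ample line bundle. This was known for finite groups. Monodromies may have infinite order, and the sector of an element is the cohomology of the fixed locus of its semisimple part. For a linear algebraic group, finite or not, we construct the theory in Chow groups and prove that a canonical Givental transformation clears all its odd denominators. The prime $2$ can be cleared by deforming the gluing rule or, for finite groups, by rescaling the Novikov variables. An example shows that a Givental transformation alone cannot clear it.
\end{abstract}

\maketitle

\section{Introduction}

A cohomological field theory (CohFT) in the sense of Kontsevich and Manin \cite{KM94} is a system of classes on the spaces $\MM_{g,n}$ which factorizes along the boundary. Jarvis, Kaufmann and Kimura \cite{JKK} proposed a version in which the curves carry admissible covers with a finite group $G$. Petersen \cite{Pe} showed that the moduli stacks $\MM^G_{g,n}$ of such covers form a modular operad colored by the loop groupoid $\mathscr LG$, the groupoid of $G$ acting on itself by conjugation. He then proved that if $G$ acts on a smooth projective variety $X$, the Gromov--Witten invariants make the inertia variety $\coprod_\gamma X^\gamma$ an algebra over this operad in rational Chow correspondences. In particular, the ring $H^\bullet(X,G)$ of Fantechi and G\"ottsche \cite{FG} underlies a $G$-CohFT.

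Several neighbouring theories do not need the group to be finite. Turaev's homotopy field theories \cite{Tu} are defined for any discrete group. Counts of sections of bundles with connected structure group give Seidel's representation \cite{Se}. The gauge theories of Mundet i Riera--Tian \cite{MT} and Frenkel--Teleman--Tolland \cite{FTT} integrate over a moduli space of bundles, for the circle and its complexification.

Petersen's theorem has two restrictions which one would like to lift: the group is finite, and the coefficients are rational.

We remove the first in Theorem \ref{mainA}. \emph{If an arbitrary group $\Gamma$ acts on $X$ and preserves an ample line bundle, then the spaces $H^\bullet(X^{\gamma_s})$ form a $\Gamma$-CohFT with unit.} Here $\gamma_s$ is the semisimple part of $\gamma\in\Gamma$. For a Fano variety there is thus no condition on the action. The difficulty is that a cover cannot be filled in at a point of infinite monodromy. We sew along a circle instead, and deform the sewn flat bundle to a holomorphic bundle on a nodal orbifold curve. The theorem also says something about finite groups. If a finite $\Gamma$ lies in a connected, simply connected group acting on $X$, then the quantum Fantechi--G\"ottsche ring is the group algebra of $\Gamma$ over $QH^\bullet(X)$ (Corollary \ref{groupalgebra}).

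The second restriction cannot simply be dropped, since denominators occur even for the trivial group. Ruan and Tian \cite{RT} proved integrality in genus zero for semipositive manifolds. In general, Bai and Xu \cite{BX}, following Fukaya--Ono \cite{FO} and Parker \cite{Pa}, define different invariants which are integers. They expect a gluing rule with a deformed pairing, and leave open the comparison with the rational invariants. There are related invariants in generalized cohomology theories \cite{AB,AMS,BHL}.

Theorem \ref{mainB} treats this question for every linear algebraic group $G$. It covers admissible covers, equivariant invariants, and sections of bundles with fibre $X$ at once. \emph{The theory has a canonical form over $\Z$ with a deformed gluing rule, and a canonical Givental transform of it is an algebra over $\Z[\frac12]$.} For finite $G$, the odd primes dividing $|G|$ need not be inverted, and the substitution $q^\beta\mapsto4^{\deg\beta}q^\beta$ gives an algebra over $H_\bullet(\MM^G_{g,n},\Z)$. Without the substitution this is false (Proposition \ref{two}). Our integrality statements are modulo torsion. We do not claim them for the analytic moduli spaces of Section \ref{infinite}, and we do not claim that the integral forms have a flat unit.

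The article is organized as follows. Section \ref{background} fixes the moduli stacks. In Section \ref{algebraic} we construct the theory for an algebraic group, by the argument of \cite{Be,AGV,Pe}. Section \ref{infinite} treats monodromy of infinite order. Section \ref{virtual} gives an algebraic version of the Fukaya--Ono--Parker class and computes it from rational virtual classes. Section \ref{forms} applies this to stable maps.

\section{Background}\label{background}

We work over $\mathbb C$. Throughout, $G$ is a linear algebraic group, possibly disconnected or non-reductive. It acts on a smooth projective variety $X$ with a linearized ample line bundle $\OO(1)$.

\subsection{Admissible covers}

A \emph{twisted curve} is a balanced twisted prestable curve \cite{AV}. Near a node or a marking it has a chart $[U/\mu_r]$, where $U$ is an ordinary nodal curve. Tangent lines, $\psi$-classes and smoothing parameters always refer to $U$. With this convention no factors of $r$ will appear.

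\begin{defn}
An \emph{admissible $G$-cover} is a $G$-torsor $P$ over a twisted curve $\CC$, on which the isotropy groups of $\CC$ act freely. A \emph{framing} of a marking is a point of $P$ above it. It has a monodromy, which is an element of finite order in $G$. We write $\M^G(g;\gamma_1,\dots,\gamma_n)$ for the stack of framed covers of stable curves of genus $g$ with the given monodromies.
\end{defn}

Framed markings with inverse monodromies can be glued to a node. So $\M^G$ is a modular operad in Artin stacks, colored by the elements of finite order in $\mathscr LG$. For finite $G$ it is the operad of \cite{Pe}, by \cite{ACV}. It will be convenient to forget the framings and to allow some unstable curves.

\begin{defn}
Let $\fA$ be the stack of admissible $G$-covers of possibly disconnected curves, with unordered markings $y_i$, such that $\mathcal L=\omega_C(2\sum y_i)$ is ample on the coarse curve $C$. Let $X_\CC\to\CC$ be the bundle with fibre $X$ associated with $P$. Let $\fX\to\fA$ parametrize sections of $X_\CC$ over the markings. This is a smooth projective morphism with fibre $\prod X^{\gamma_i}$.
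\end{defn}

The stack $\fA$ is smooth with normal crossing boundary, since this holds for twisted curves \cite{Ol} and torsors on curves are unobstructed. Its open substacks of finite type are quotient stacks. Indeed, let $\mathcal V$ be associated with a faithful representation of $G$. An automorphism of a cover is determined by its effect on $C$ and on the generic fibres of $\mathcal V$. So for $N\gg0$ automorphisms act faithfully on
\begin{equation}\label{faithful}
H^0(\CC,\mathcal L^N\otimes(\OO\oplus\mathcal V)),
\end{equation}
and the frame bundle of this vector bundle is an algebraic space.

Let $\fA^{[k]}$ parametrize covers with a chosen set of $k$ nodes. The map $\xi_k\colon\fA^{[k]}\to\fA$ is finite and unramified. Each chosen node contributes the product of its two tangent lines to the normal bundle. Normalizing the chosen nodes gives a second, smooth, map $\fA^{[k]}\to\fA$.

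\subsection{Classes and correspondences}

For $\beta\in H_2([X/G],\Q)$, let $\deg\beta$ be the degree of $\OO(1)$. The Novikov ring $\Lambda$ consists of the series $\sum a_\beta q^\beta$ with finitely many terms below any given degree. A \emph{class} on a stack is a series in $q$ of rational operational Chow classes, which has this finiteness property on each open substack of finite type. It is \emph{positive} if all its terms have $\deg\beta>0$. On smooth quotient stacks these are the Chow groups of \cite{EG}, and they map to cohomology.

A \emph{leg datum} is what a cover looks like at a marking: a $\mu_r$-gerbe with a $G$-torsor and a tangent line, on both of which $\mu_r$ acts faithfully. A \emph{node datum} has instead an ordered pair of tangent lines with inverse characters. In both cases the sections of the associated $X$-bundle form a copy of $X^\gamma$. A \emph{leg operator} is a relative self-correspondence of this family over the stack of leg data, and likewise for a \emph{node operator}.

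Leg data of monodromy $\gamma$ are classified by $(C(\gamma)\times\mathbb G_m)/\mu_r$, where $C(\gamma)$ is the centralizer. So leg and node operators are series in $q$ with coefficients
\[
L(z)\in A^\bullet_{C(\gamma)}(X^\gamma\times X^\gamma)[z],\qquad D(z,w)\in A^\bullet_{C(\gamma)}(X^\gamma\times X^\gamma)[z,w],
\]
one for each conjugacy class, where $z$ and $w$ are the $\psi$-classes. We compose them as correspondences and write $1$ for the diagonal. A superscript $t$ denotes transposition combined with $\gamma\mapsto\gamma^{-1}$. We call $D$ \emph{symmetric} if $D(z,w)^t=D(w,z)$.

\section{Gromov--Witten invariants for algebraic groups}\label{algebraic}

\begin{defn}
A \emph{theory} is a class $\Psi$ on $\fX$ which is multiplicative for disjoint unions of covers. We regard it as a multilinear form with one argument for each marking. For a symmetric node operator $D$, let $\langle\Psi,D^{\otimes k}\rangle$ be the class over $\fA^{[k]}$ obtained by evaluating $\Psi$ on the partial normalization and inserting $D$ at each chosen node. We say that $\Psi$ has \emph{propagator} $D$ if $\xi_1^*\Psi=\langle\Psi,D\rangle$.
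\end{defn}

Propagators depending on $\psi$-classes appear in Teleman's work \cite{Te}. A theory with propagator $1$ pulls back to classes on $\M^G(g;\gamma_1,\dots,\gamma_n)\times\prod X^{\gamma_i}$ which are compatible with permutations, changes of framing and gluing. That is, it makes the varieties $X^\gamma$ an algebra over $\M^G$ in the sense of \cite{Pe}.

\begin{defn}
A \emph{contraction} is a representable morphism $\rho\colon\CC'\to\CC$ of twisted curves which identifies the markings, and which over each chart of $\CC$ contracts some trees of rational curves. Let $\fC_m\to\fA$ be the stack of contractions in which $\CC'$ has $m$ extra untwisted, unordered markings.
\end{defn}

Since $R\rho_*\OO=\OO$, a deformation of $(\CC',\rho^*P)$ induces a unique deformation of $(\CC,P,\rho)$. So $\fC_m$ is \'etale over the stack of all covers, through the source, and is smooth. We use two standard local formulas, which are read off on the charts.
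\begin{enumerate}
\item[(C1)] The smoothing parameter of a node of $\CC$ is a unit times $\prod t_j$. Here the $t_j$ smooth the nodes of $\CC'$ on the path joining the two branches.
\item[(C2)] The derivative of $\rho$ at a marking is a unit times $\prod t_j$. Here the $t_j$ smooth the nodes on the path from the marking to the uncontracted part.
\end{enumerate}
In particular $\fC_m\to\fA$ is flat. We write $\psi'$ for $\psi$-classes on $\CC'$.

Let $K_m$ parametrize points of $\fC_m$ together with a section $f$ of $\rho^*X_\CC$. We require that each contracted component on which $f$ is constant has at least three special points. This is a closed substack of a stack of twisted stable maps to $X_\CC$. By \cite[Theorem 1.4.1]{AV}, its part of bounded degree over a scheme $B\to\fA$ of finite type is a proper Deligne--Mumford stack with projective coarse space over $B$. Degrees are bounded below over $B$, as $\OO(1)$ is relatively ample on $X_\CC$.

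The complex $R\pi_*f^*T_{X_\CC/\CC}$ gives a perfect obstruction theory relative to $\fC_m$. By the usual cone construction it also gives one relative to $\fA$.

\begin{defn}
For a positive series $T(z)$ with coefficients in $A_G^\bullet(X)[z]$, put
\[
\Phi_T=\sum_{m,\beta}q^\beta\,\ev_*\Big(\prod_{j=1}^m\ev_j^*T(\psi'_j)\cap[K_m(\beta)]^\vir\Big),
\]
where $j$ runs over the extra markings and $\ev\colon K_m\to\fX$ evaluates at the others. The \emph{Gromov--Witten theory} is $\Omega=\Phi_0$.
\end{defn}

For finite $G$ and stable $\CC$, the contraction is the stabilization of $\CC'$. So $\Omega$ then restricts to the theory of \cite{Pe}.

\begin{thm}\label{gluing}
Each $\Phi_T$ has propagator $1$. In particular $\Omega$ defines an algebra over $\M^G$. The class $1\in A^0(X)$ is a unit for $\Omega$, in the following sense.
\begin{enumerate}
\item[(a)] Adding an untwisted marking at a varying point of $\CC$, and inserting $1$ there, gives the pullback of $\Omega$.
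\item[(b)] On $[\PP^1/\mu_r]$, marked at $0,\infty,1$ and with torsor pulled back from $B\mu_r$, the form $\Omega(a,b,1)$ is the Poincar\'e pairing of $X^\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
By (C1), the pullback of $\fC_m$ along $\xi_1$ is reduced, with local equation $\prod t_j=0$. Its normalization $\mathfrak D$ parametrizes a choice of one node on the path. Virtual pullback commutes with proper pushforward and with Gysin maps \cite{Ma}, so we may compute $\xi_1^*\Phi_T$ over $\mathfrak D$.

Cutting the chosen node identifies $\mathfrak D$ with the stack of contractions onto the partial normalization of $\CC$. A section on $\CC'$ is a section on the cut curve whose two values in $X^\gamma$ agree. The normalization sequence shows that the two obstruction theories differ by $TX^\gamma$. So the virtual classes are related by the Gysin map of the diagonal. The insertions at the extra markings are unaffected, which proves the first claim.

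In (a) the new moduli space is the universal curve $\CC'$ over $K_0$, and its virtual class is the pullback. The claim follows since $\rho$ has degree one. In (b) constant sections are unobstructed and give the diagonal. For $\beta\ne0$, the virtual class and the two evaluation maps are pulled back along the map which forgets the third marking and the contraction. This map has relative dimension one, so the pushforward vanishes.
\end{proof}

\section{Monodromy of infinite order}\label{infinite}

Let $\Gamma$ be a complex Lie group with a holomorphic homomorphism to $G$. The main case is an arbitrary discrete group which acts on $X$ and preserves the isomorphism class of an ample line bundle. Then we may take for $G$ the group of projective automorphisms of $X$, in the embedding by a power of that bundle. If $\Gamma$ is finite we may take $G=\Gamma$. We write $\gamma_s$ for the semisimple part of the image of $\gamma$ in $G$.

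\subsection{The operad}

\begin{defn}
A \emph{disc} at an untwisted marking is a holomorphic embedding of a neighbourhood of $\{|x|\le1\}$, centred at the marking. Discs are disjoint from each other and from the other special points.

A \emph{flat $\Gamma$-cover} is a stable twisted curve, with discs at some markings, and a flat $\Gamma$-torsor on the complement of their centres, on which the isotropy groups act freely. A framing at a disc is a point of the torsor over $x=1$.

Let $\M^\Gamma_{\mathrm{flat}}(g;\gamma_1,\dots,\gamma_n)$ be the stack of framed flat covers with the given monodromies, which have discs exactly where $\gamma_i$ has infinite order.
\end{defn}

In a holomorphic family, flatness means that the transition functions are locally constant along the fibres. A family over a topological space is, by definition, locally the pullback of a holomorphic family along a continuous map. Homology is that of singular simplices in this sense.

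Markings with inverse monodromies of finite order are glued to a node, as before. Two discs with inverse monodromies are \emph{sewn}: we remove their interiors, identify the boundaries by $xy=1$, and match the framings. This makes $\M^\Gamma_{\mathrm{flat}}$ a modular $\mathscr L\Gamma$-operad. For finite $\Gamma$ there are no discs, and it is the operad of \cite{Pe}. A \emph{$\Gamma$-CohFT} is an algebra over its homology.

\begin{rem}
There is a simple reason for not adding nodes of infinite monodromy. The smoothing parameter of such a node would live on the universal cover of a punctured disc, which is already contractible.
\end{rem}

\subsection{Extending flat bundles}

\begin{defn}
A \emph{decomposition} of $\gamma\in\Gamma$ is an expression $\gamma'\exp(2\pi iA)$ for its image in $G$, where $\gamma'$ has finite order and centralizes $A\in\operatorname{Lie}G$. The \emph{inverse} decomposition is $(\gamma'^{-1},-A)$.
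\end{defn}

For the moment we allow discs at markings of any order, each equipped with a decomposition of its monodromy. We associate with such a framed flat cover a framed admissible $G$-cover, by a variant of Deligne's extension \cite{De}.

On the universal cover of a punctured disc, let $e$ be the flat section of the induced $G$-torsor through the framing. It is multiplied by $\gamma$ when $\log x$ increases by $2\pi i$. Hence
\[
\varepsilon=e\cdot\exp(-A\log x)
\]
is multiplied by $\gamma'$. If $r$ is the order of $\gamma'$ and $u^r=x$, then $\varepsilon$ is single valued on the punctured $u$-disc. We make the marking an orbifold point of order $r$, extend the torsor by declaring $\varepsilon$ to be a section at $u=0$, and frame it by $\varepsilon(0)$. If $\Gamma\to G$ is not injective, we also pass to the relative coarse space over $BG$.

This works in holomorphic families. By GAGA it defines a map $\ext$ to the complex points of $\M^G$, which turns the monodromy $\gamma$ into $\gamma'$.

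\begin{lem}\label{sewing}
For two discs with inverse decompositions, sewing followed by $\ext$ is homotopic to $\ext$ followed by gluing.
\end{lem}

\begin{proof}
Let $y=v^r$ be the coordinate on the second disc, and $\varepsilon'=e'\exp(A\log y)$ the corresponding section. Sewing sets $\log y=-\log x$ and $e'=e$. It therefore identifies $\varepsilon'$ with $\varepsilon$.

Remove the two closed unit discs, and insert the neck
\[
\big[\{uv=t,\ |u|,|v|<1+\delta\}/\mu_r\big]
\]
for small $\delta>0$. Give it the trivial $G$-torsor, on which $\mu_r$ acts through $\gamma'$, and attach this at the two ends by $\varepsilon$ and $\varepsilon'$. The result is a framed admissible $G$-cover. It is independent of $\delta$, functorial in the given family, and holomorphic in $t$ near $[0,1]$. At $t=1$ it is the extension of the sewn cover. At $t=0$ it is obtained by gluing the two extended markings.
\end{proof}

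\begin{lem}\label{change}
For two decompositions $(\gamma',A)$ and $(\gamma'',B)$ of $\gamma$, there is a canonical isomorphism $S\colon H^\bullet(X^{\gamma'},\Lambda)\to H^\bullet(X^{\gamma''},\Lambda)$. Inserting $a$ in $\ext^*\Omega$ at a disc with the first decomposition has the same effect as inserting $Sa$ with the second. These isomorphisms are compatible with conjugation and with the Poincar\'e pairings.
\end{lem}

\begin{proof}
Let $\Sigma$ be $\PP^1$ with a marking at $1$ and discs at $0$ and $\infty$, whose coordinates are positive multiples of the standard ones. Give it the flat torsor with monodromies $\gamma,\gamma^{-1}$ at $0,\infty$, framed along one lift of the positive real axis. Use $(\gamma',A)$ at $0$ and the inverse of $(\gamma'',B)$ at $\infty$, and insert the unit at $1$. By Poincar\'e duality the resulting bilinear form is an operator $S$.

Sewing $\Sigma$ to a disc and forgetting the marking at $1$ merely shrinks the disc. This is homotopic to the identity. The claim about insertions thus follows from Lemma \ref{sewing} and Theorem \ref{gluing}.

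If the two decompositions agree, then $\ext(\Sigma)$ is the cover in Theorem \ref{gluing}(b), up to moving a framing along $\exp(\mathbb RA)$. So $S$ is then the identity. Applying the claim about insertions to $\Sigma$ itself, we find that the operators $S$ compose correctly, are invertible, and preserve the pairings. The construction commutes with conjugation.
\end{proof}

\begin{thm}\label{mainA}
Let $\Gamma$ be any group which acts on $X$ and preserves an ample line bundle, or more generally any complex Lie group mapping to $G$. Then the spaces
\[
H^\bullet(X^{\gamma_s},\Lambda),\qquad\gamma\in\Gamma,
\]
form a $\Gamma$-CohFT with unit, well defined up to canonical isomorphism. On a finite subgroup which injects into $G$, it restricts to the theory of \cite{Pe}, with curve classes taken in $[X/G]$.
\end{thm}

\begin{proof}
Let $\gamma$ have infinite order, and let $Z$ be the Zariski closure of the subgroup which it generates in $G$. Then $Z$ is the product of a connected unipotent group and a diagonalizable group $Z_s$, in which $\gamma_s$ generates a dense subgroup.

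Only finitely many subgroups of $Z_s$ are stabilizers of points of $X$, and $\gamma_s$ lies in no proper one. Torsion points are dense in each component of $Z_s$. So the component of $\gamma_s$ contains a torsion point $\gamma'$ which lies in no proper stabilizer. Then
\[
X^{\gamma'}=X^{Z_s}=X^{\gamma_s}.
\]
As $\gamma\gamma'^{-1}$ lies in the connected commutative group $Z^\circ$, it equals $\exp(2\pi iA)$ for some $A\in\operatorname{Lie}Z$.

If $h\gamma h^{-1}=\gamma^{\pm1}$, then $h$ acts on all of $Z$ by $z\mapsto z^{\pm1}$. We can therefore choose these decompositions compatibly with conjugation and inversion, by making one choice in each orbit.

Now pull back $\Omega$ along $\ext$. A homology class is supported in an open substack of finite type, so the values lie in $\Lambda$. The pullback is invariant under permutations and changes of framing. Gluing in finite order commutes with $\ext$, and sewing commutes with it up to homotopy by Lemma \ref{sewing}. So Theorem \ref{gluing} gives the gluing axioms.

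When an untwisted marking is forgotten, no component carrying a disc is contracted, since its node would have infinite monodromy. Hence $\ext$ commutes with the forgetful maps, and the unit is flat by Theorem \ref{gluing}(a). Its normalization was checked in the proof of Lemma \ref{change}. That lemma also shows independence of the decompositions. On a finite subgroup no discs occur, which gives the last statement.
\end{proof}

\begin{rem}
Some hypothesis on the action is needed for the sum over curve classes to make sense. Let $\Gamma$ be the Mordell--Weil group of a general rational elliptic surface. It permutes infinitely many $(-1)$-curves transitively, so that all of them contribute to one coefficient.
\end{rem}

\begin{cor}\label{groupalgebra}
Let $\Gamma$ be a finite subgroup of a connected, simply connected group $G$ acting on $X$. Then $H^\bullet(X,\Gamma)\otimes\Lambda$, with its quantum product, is isomorphic as a $\Gamma$-graded algebra to $QH^\bullet(X,\Lambda)\otimes\Q[\Gamma]$.
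\end{cor}

\begin{proof}
Each $\gamma\in\Gamma$ lies in a torus of $G$, so it has a decomposition $(1,A_\gamma)$ besides $(\gamma,0)$. For the latter, $\ext$ is the usual extension to an admissible cover. Lemma \ref{change} gives isomorphisms $S_\gamma\colon H^\bullet(X,\Lambda)\to H^\bullet(X^\gamma,\Lambda)$.

The product of the sectors $\gamma$ and $\delta$ is the value of $\Omega$ on a smooth three-pointed cover of genus zero. Compute it with the logarithms $A_\gamma$, $A_\delta$ and $-A_{\gamma\delta}$. The extension is then a framed $G$-torsor on an untwisted $\PP^1$. The stack of these is connected, because $\pi_0G$ and $\pi_1G$ are trivial. So the value is that of the trivial torsor, and $S_\gamma a*S_\delta b=S_{\gamma\delta}(a*b)$.
\end{proof}

\section{Integral virtual classes}\label{virtual}

In this section an \emph{orbispace} is a separated Deligne--Mumford stack $M$ of finite type with quasi-projective coarse space $|M|$, carrying a vector bundle on which all automorphism groups act faithfully. We identify the rational Chow groups of $M$ and $|M|$ by pushforward. A point is \emph{free} if it has no automorphisms.

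We call $M$ \emph{affine} if $|M|$ is. Then $M=[F/\mathrm{GL}_N]$ with $F$ affine, and vector bundles on $M$ are projective objects. A morphism is \emph{strict} if it is the base change of a smooth morphism of coarse spaces. We use Luna's fundamental lemma \cite{Lu} in the following form. Suppose a morphism of affine orbispaces is \'etale along a closed substack and restricts to a closed embedding on it. Then it is strict on an affine neighbourhood of that substack.

\subsection{Charts}

\begin{defn}
A \emph{chart} is a smooth affine orbispace $A$ with a vector bundle $E$ and a section $s$. Let $M$ be the zero locus of $s$. Choose a vector bundle $Q$ on $|A|$ surjecting onto the direct image of $E$. Let $Z\subset A\times_{|A|}Q$ be the zero locus of $s+p$, where $p$ is the tautological section. Let $\overline Z\subset Q$ be the closure of the image of its free locus. We put
\[
[M]^\sharp=0_Q^![\overline Z]\in A_\bullet(|M|;\Z).
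\]
\end{defn}

At a point with automorphism group $H$, the image of $Q$ is $E^H$. So the free locus of $Z$ is smooth of the expected dimension. The idea of perturbing by invariant polynomials and keeping the free locus is that of \cite{FO,Pa}. The following properties have counterparts in \cite[Theorem 1.1]{BX}.

\begin{lem}\label{charts}
The class $[M]^\sharp$ is independent of $Q$. It is compatible with strict pullback and with products of charts. It is unchanged by \emph{stabilization}, which replaces $(A,E,s)$ by $(\operatorname{Tot}V,E\oplus V,(s,v))$ for a vector bundle $V$ with tautological section $v$.
\end{lem}

\begin{proof}
Given $Q$ and $Q'$, lift the surjection from $Q'$ to a map $Q'\to Q$. The resulting shear of $Q\oplus Q'$ identifies its zero locus with the pullback of the one for $Q$. So both choices give the same class as their sum. For strict pullbacks and products, pull back $Q$ or take the product of the two choices.

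For a stabilization take $Q=Q_E\oplus Q_V$, with both summands trivial bundles. Let $Y\subset\operatorname{Tot}V\times Q_V$ be the zero locus of $v+p_V$. The projection $Y\to A\times Q_V$ is an isomorphism over $0\in Q_V$ and is \'etale along that fibre. By Luna's lemma it is strict nearby. The locus $Z$ for the stabilization is the locus $Z$ for the chart $(Y,E,s)$ and the bundle $Q_E$. So $0_{Q_E}^![\overline Z]$ is the \'etale pullback of $[M]^\sharp\times[Q_V]$. Applying $0_{Q_V}^!$ gives $[M]^\sharp$.
\end{proof}

\subsection{Universal classes}

Let $H$ be a finite group. Let $N$ and $E$ be vector bundles with fibrewise $H$-action on a smooth affine variety $S$. We call $([N/H],E,0)$ a \emph{linear model}. Its class pulls back to an element $\Theta_H(N,E)$ of $A^{\operatorname{rk}E}(N)_\Q=A^{\operatorname{rk}E}(S)_\Q$.

We may take for $Q$ the equivariant polynomial maps $N\to E$ of sufficiently large bounded degree. The closure of the free locus is then the bundle associated with a fixed invariant subvariety of a representation. So $\Theta_H$ is a universal polynomial in the Chern classes of the multiplicity bundles of $N$ and $E$.

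\begin{defn}
Define Laurent polynomials $c_H(N,E)$ in the Chern roots, recursively, by
\begin{equation}\label{recursion}
\Theta_H(N,E)=\sum_{H'\subseteq H}c_{H'}(N,E)\,e(N/N^{H'})\,e(E^{H'}).
\end{equation}
The sum is over all subgroups, and $e$ is the Euler class. In particular $c_1=1$ for the trivial group.
\end{defn}

\begin{lem}\label{multiplicative}
The class $c_H(N,E)$ is unchanged by adding the same $H$-bundle to $N$ and $E$, or a bundle with trivial action to either. We may thus write it as $c_H(\zeta)$, where $\zeta$ is the moving part of $N-E$. If $\zeta_i$ is a virtual $H_i$-bundle, then
\begin{equation}\label{subdirect}
\sum_Hc_H(\zeta_1+\dots+\zeta_l)=\prod_ic_{H_i}(\zeta_i),
\end{equation}
where $H$ runs over the subgroups of $\prod H_i$ which surject onto every factor.
\end{lem}

\begin{proof}
The image of $[M]^\sharp$ in $A_\bullet(A)$ does not depend on $s$, since changing $s$ translates $\overline Z$ by a section of $Q$. Stabilization therefore gives
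\[
\Theta_H(N\oplus V,E\oplus V)=e(V)\,\Theta_H(N,E).
\]
Each product of Euler classes in \eqref{recursion} is also multiplied by $e(V)$. So $c_H$ is unchanged, by induction on $|H|$.

By Lemma \ref{charts}, $\Theta$ is multiplicative for products of linear models. Taking one group trivial gives the claim about trivial summands. In general, the Euler factors in \eqref{recursion} for a subgroup of $\prod H_i$ depend only on its projections to the $H_i$. Grouping the terms by these projections gives \eqref{subdirect}, by induction on $\prod|H_i|$.
\end{proof}

Let $\Sub M$ be the stack of pairs $(x,H)$, where $H$ is a subgroup of the automorphism group of $x\in M$. If $M=[F/J]$, it is the disjoint union of the stacks $[F^H/N_J(H)]$ over conjugacy classes of finite subgroups. It is finite over $M$. The invariant part of a perfect obstruction theory on $M$ is one on $\Sub M$. The following formula is an analogue of Kawasaki's Riemann--Roch theorem.

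\begin{thm}\label{kawasaki}
Each $c_H$ is a polynomial. If $M$ is an orbispace with a perfect obstruction theory, then the pushforward of
\[
c_H(T^\vir_M)\cap[\Sub M]^\vir
\]
to $|M|$ lies in the image of $A_\bullet(|M|;\Z)$. For a chart, it equals $[M]^\sharp$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to a chart.} By Jouanolou's trick, some torsor under a vector bundle on $|M|$ is affine. Pulling back to it does not change Chow groups, so we may assume that $M$ is affine. Embed $M$ in a smooth affine $A$, with ideal $I$, by embedding a frame bundle in a representation.

By projectivity, the map $\Omega_A|_M\to L_M$ lifts to the obstruction theory. The cone of the lift is $E_0^\vee[1]$, where $E_0$ is a vector bundle with a surjection $E_0^\vee\to I/I^2$. Write $E_0$ as a summand of a bundle coming from $A$. Replace $A$ by the smooth affine $A$-scheme of idempotent endomorphisms of that bundle. Then the new $E_0$ extends to a bundle $E$ on $A$. Lift the surjection to $s\colon E^\vee\to I$ and shrink $A$. This is a chart inducing the given obstruction theory.

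After a stabilization, automorphism groups act faithfully on $TA$. We may assume that $a=\dim A$ and $b=\operatorname{rk}E$ are constant. Put $J=\mathrm{GL}_a\times\mathrm{GL}_b$.

\emph{Step 2: a universal chart.} Through $TA\oplus E$, subgroups of automorphism groups in $A$ give finitely many conjugacy classes of finite subgroups $H\subset J$. For each, take a smooth affine approximation $S$ of $BC_J(H)$, valid in codimension $\le b$. Form the linear model over $S$ associated with $\mathbb C^a$ and $\mathbb C^b$. We treat these models together with the given chart, for which $S$ is a point.

In each case let $T$ be the tangent bundle relative to $S$, and let $F$ be the affine $J$-variety of frames of $T$ and $E$. Choose one representation $W_0$ of $J$ which contains each $F$ as a closed subvariety. Put
\[
W=W_0\oplus\operatorname{Lie}J\oplus\mathbb C^a,\qquad U=W_0\oplus\mathbb C^b.
\]
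Exact sequences of equivariant bundles on $F$ split, and $T_{F/S}\cong\operatorname{Lie}J\oplus\mathbb C^a$. Hence the normal bundle of $F$ in $S\times W$ is $F\times W_0$. A splitting of the normal sequence gives an equivariant map $F\times W_0\to S\times W$ which is \'etale along $F$.

Let $W^s\subset W$ be the locus of closed orbits with finite stabilizer. By Luna's lemma, each of our charts, stabilized by $W_0$ and shrunk, has a strict map to $[W^s/J]$. Its vector bundle is the pullback of $U$.

\emph{Step 3: a formula on the universal chart.} Let $Q$ be a finite-dimensional space of equivariant polynomial maps $W\to U$, which generates all of them over the ring of invariants. Let $\mathcal Z\subset[W^s/J]\times Q$ be the locus $p(x)=0$.

The stratum of $\mathcal Z$ with stabilizer exactly $H$ is a vector bundle over an open substack of $[W^H/N_J(H)]$. So its rational Chow group is a quotient of $A^\bullet(BN_J(H))_\Q$. The component $\mathcal Z^H$ of $\Sub\mathcal Z$ is the zero locus of a section of $U^H$. Its virtual class restricts to the fundamental class of this stratum, and is otherwise supported where the stabilizer is larger.

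Apply the excision sequence to the strata, in order of increasing $|H|$. It expresses the class of the closure of the free locus as the pushforward of
\[
\sum_{(H)}c'_H\cap[\mathcal Z^H]^\vir,
\]
for some homogeneous polynomials $c'_H\in A^\bullet(BN_J(H))_\Q\subset A^\bullet(BC_J(H))_\Q$.

\emph{Step 4: identifying the coefficients.} On each stabilized chart $A'$ of Step 2, the space $Q$ generates the sections of the bundle, by strictness. So the section is given by a map $\sigma\colon|A'|\to Q$. The map
\[
A'\times Q\to[W^s/J]\times Q,\qquad(x,p)\mapsto(x,\sigma(x)+p)
\]
is strict and pulls $\mathcal Z$ back to $Z$. Pulling back the formula of Step 3 and applying $0_Q^!$, we find that $[M]^\sharp$ is the pushforward of $c'_H\cap[\Sub M]^\vir$, for all our charts at once.

For the linear models this says that the $c'_H$ satisfy \eqref{recursion} in the polynomial ring $A^\bullet(BC_J(H))_\Q$. Hence $c'_H=c_H$ by induction on $|H|$. This proves the formula. It also proves polynomiality, since up to stabilization every pair of representations occurs in some chart.
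\end{proof}

\section{Integral forms}\label{forms}

\subsection{The Givental action}

For a theory $\Psi$ and a leg operator $L$, let $\Psi L$ be obtained by applying $L(\psi_i)$ to each argument. For a positive symmetric node operator $V$, put
\[
e^V\Psi=\sum_{k\ge0}\xi_{k*}\langle\Psi,V^{\otimes k}\rangle.
\]
Finally, let $\fA_m\to\fA$ be the stack $K_m$ for a point as target. For positive $T$, the \emph{translation} $T\Psi$ is obtained by evaluating $\Psi$ on the source curves over $\fA_m$, inserting $T(\psi)$ at the extra markings, pushing forward, and summing over $m$.

The following rules are the equivariant form of the calculus in \cite{Gi,Te}.

\begin{lem}\label{calculus}
We have $e^Ve^{V'}=e^{V+V'}$ and $e^V(\Psi L)=(e^{L(z)VL(w)^t}\Psi)L$. If $\Psi$ has propagator $D$ and $L$ is invertible, then $(e^V\Psi)L$ has propagator
\[
L(z)^{-1}\big(D-(z+w)V\big)\big(L(w)^t\big)^{-1}.
\]
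\end{lem}

\begin{proof}
The first identity is a sum over pairs of disjoint sets of nodes, and the second is immediate. The fibre product of $\xi_1$ and $\xi_k$ has two parts, according to whether the one chosen node is among the $k$. If it is not, the intersection is transverse and the node contributes $D$. If it is, the node contributes $V$ times the excess class $-(z+w)$.
\end{proof}

\begin{lem}\label{ancestors}
Inserting $a(\psi')$ at a marking in the definition of $\Phi_T$ has the same effect as inserting $\hat a(\psi)$ in $\Phi_T$. Here $a\mapsto\hat a$ is given by correspondences built from genus zero stable maps, and is the identity up to positive terms. Moreover $\Phi_{T+T'}=\hat T'\Phi_T$.
\end{lem}

\begin{proof}
We argue as in \cite{KM98}. By (C2), $\psi'-\psi$ is the divisor on which the marking lies on a contracted tree. So
\[
a(\psi')=a(\psi)+(\psi'-\psi)\,\frac{a(\psi')-a(\psi)}{\psi'-\psi}.
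\]
On the normalization of this divisor the virtual class splits, as in Theorem \ref{gluing}, and $\psi'$ is a class on the moduli of the two-pointed tree. Integrating over that tree, with its insertions of $T$, defines $\hat a-a$. For the last claim, regard the markings which carry $T'$ as markings of the base curve, over $\fA_m$, and apply the first claim to them.
\end{proof}

Thus $\Phi_T$ is a translation of $\Omega$, and $\Omega$ is a translation of $\Phi_T$.

\begin{defn}
A \emph{Givental transform} of $\Omega$ is a theory $(e^V\Phi_T)L$, where $T$ and $L-1$ are positive and $(z+w)V=1-L(z)L(w)^t$.
\end{defn}

The usual $R$-matrix is $L^{-1}$. By Lemma \ref{calculus}, a Givental transform has propagator $1$. It is therefore again an algebra over $\M^G$, and $\Omega$ is recovered from it by the inverse operations.

\subsection{The sum over automorphisms}

Let $\Sub K_0$ parametrize points of $K_0$ with a group $H$ of automorphisms relative to $\fA$. Define
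\[
\Omega^\sharp=\sum_\beta q^\beta\,\ev_*\big(c_H(T^\vir)\cap[\Sub K_0(\beta)]^\vir\big).
\]
The term with $H$ trivial is $\Omega$. Our analysis of the other terms is modelled on that of Givental and Tonita \cite{GT} in quantum $K$-theory.

\begin{prop}\label{graphsum}
There are canonical positive $T$, $V$ and $L-1$, built from genus zero stable maps, such that $\Omega^\sharp=(e^V\Phi_T)L$.
\end{prop}

\begin{proof}
The group $H$ acts on the nodal curve $\CC'\times_\CC U$, for each chart $U$ of $\CC$, and fixes the uncontracted components pointwise. Let the \emph{core} be the union of those connected components of the fixed locus which contain an uncontracted component. The rest of $\CC'$ is a disjoint union of contracted trees, which we call \emph{bubbles}. There are three kinds:
\begin{itemize}
\item a \emph{tail} meets the core at one untwisted point and has no marking;
\item a \emph{leg} meets the core once and carries one marking;
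\item a \emph{bridge} meets the core twice and lies over a node of $\CC$.
\end{itemize}
There is at most one bridge over each node.

Let $H_b$ be the image of $H$ in the automorphism group of the bubble $b$. It acts nontrivially on the tangent line of $b$ at each attaching point. Otherwise it would fix the adjacent component, which would then belong to the core. Hence the attaching nodes are not smoothed in any $H$-equivariant deformation. By (C1), neither are the nodes of $\CC$ below the bridges. The decomposition into core and bubbles therefore exists in families.

Conversely, consider the following data.
\begin{enumerate}
\item A set of $k$ nodes of $\CC$, and a subset of its markings.
\item A point of $K_m$ over the normalization of $\CC$ at these nodes.
\item A bubble at each chosen node, each chosen marking and each of the $m$ extra markings, with matching values in $X^\gamma$.
\item For each bubble a group $H_b$ of automorphisms, acting nontrivially on each attaching tangent line.
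\end{enumerate}
In a framing, a bubble is a stable $\mu_r$-equivariant map to $X$ from a rational tree with one or two marked points. Its moduli thus depend only on the gerbe and torsor at its point of $\CC$. These data glue to a point of $K_0$, on which $\prod H_b$ acts. So $\Sub K_0$ is finite \'etale over the stack of such data. The fibre is the set of subgroups $H\subseteq\prod H_b$ which surject onto every factor.

The normalization sequence at the attaching nodes is $H$-equivariant. As in \cite{GP}, its invariant part shows that $[\Sub K_0]^\vir$ is the Gysin pullback, along the diagonals, of the product of $[K_m]^\vir$ with the virtual classes of the pairs $(b,H_b)$. Its moving part shows that the moving part of $T^\vir$ is $\sum_b\zeta_b$, where
\[
\zeta_b=(T^\vir_b)^{\mathrm{mov}}+\sum_{x}T_x(\mathrm{core})\otimes T_xb
\]
and $x$ runs over the attaching points of $b$.

By \eqref{subdirect}, summing over $H$ gives $\prod_bc_{H_b}(\zeta_b)$. Each factor is a polynomial in the classes $\psi'$ of the core at the attaching points, with coefficients on the moduli of $(b,H_b)$. Integrate it over those moduli, weighted by $q^{\beta(b)}$. Tails give a series $T(z)$, legs give $L_0(z)$, and bridges give a symmetric $V_0(z,w)$. All three are positive, because bubbles are not constant.

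We conclude that $\Omega^\sharp$ is given by the formula $(e^{V_0}\Phi_T)(1+L_0)$, with $\psi'$ in place of $\psi$. Now apply Lemma \ref{ancestors} to each argument.
\end{proof}

\subsection{Integrality}

\begin{defn}
A class is \emph{integral} if the coefficients of its pullback to every smooth quasi-projective variety come from the Chow ring over $\Z$. Integrality over $\Z[\frac12]$ is defined in the same way.
\end{defn}

For finite $G$, the stacks $\MM^G_{g,n}$ have quasi-projective approximations in the sense of \cite{EG}. An integral class on $\MM^G_{g,n}\times\prod X^{\gamma_i}$ therefore comes from the integral Chow ring, and hence from integral cohomology.

\begin{lem}\label{operations}
\begin{enumerate}
\item[(a)] Compositions of integral operators are integral.
\item[(b)] A theory is integral if it is so on connected curves.
\item[(c)] If $\Psi$, $L$ and $V/2$ are integral, so are $\Psi L$ and $e^V\Psi$.
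\item[(d)] If an integral node operator $Y$ satisfies $Y(z,-z)=0$, then $Y/(z+w)$ is integral.
\end{enumerate}
The same holds over $\Z[\frac12]$.
\end{lem}

\begin{proof}
Integrality is preserved by pullbacks and products. It is also preserved by pushforward along smooth projective maps and along $\xi_k$. For the latter, represent the Gysin pullback of a test variety by an integral cycle and resolve its components. This gives (a).

It is also preserved by the norm, that is, the product over the sheets of a finite \'etale map $B'\to B$ of degree $k$; compare \cite{FM}. Indeed, the $k$th power of an integral cycle is an invariant cycle on $B'^k$. It defines an integral class on $[B'^k/\mathbb S_k]$, which we pull back to $B$.

Norms over the set of components give (b). Norms over the sets of markings and of chosen nodes give (c). Here we use that, on the stack of nodes with unordered branches, $V$ is the pushforward of $V/2$.

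For (d), twist the second tangent line by the tautological bundle on a large projective space. This shows that $Y(z,w+h)$ is a polynomial in $h$ with integral coefficients. The class $z+w$ is integral, since the product of the two tangent lines descends from the gerbe. Divide by the monic polynomial $h+(z+w)$ and set $h=0$.
\end{proof}

\begin{thm}\label{mainB}
Let $G$ be any linear algebraic group acting on $X$.
\begin{enumerate}
\item The theory $\Omega^\sharp$ is integral, and has an integral propagator $D$ with $D-1$ positive.
\item There is a canonical Givental transform $\Omega'$ of $\Omega$, built from genus zero stable maps, which is integral over $\Z[\frac12]$.
\item Suppose that $G$ is finite, and choose $\OO(1)$ so that it descends to $X/G$. Then $\Omega'$ becomes integral after the substitution $q^\beta\mapsto4^{\deg\beta}q^\beta$. It makes $\bigoplus_\gamma H^\bullet(X^\gamma,\Z)/\mathrm{torsion}$, over the integral Novikov ring, an algebra over $H_\bullet(\M^G,\Z)$.
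\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $B\to\fA$ be a family of connected curves with $B$ smooth and quasi-projective. Then $K_0(\beta)\times_\fA B$ is an orbispace. A faithful bundle is given by \eqref{faithful} for the source curve, with a relatively ample bundle on it. The evaluation map to the variety $\fX\times_\fA B$ is proper and factors through the coarse space. So $\Omega^\sharp$ is integral by Theorem \ref{kawasaki} and Lemma \ref{operations}(b).

By Theorem \ref{gluing}, Proposition \ref{graphsum} and Lemma \ref{calculus}, it has the propagator
\[
D=L(z)^{-1}\big(1-(z+w)V\big)\big(L(w)^t\big)^{-1}.
\]
To see that $D$ is integral we use the unstable curves in $\fA$. A leg datum with tangent line $\ell$ defines a two-pointed twisted curve $\PP(\ell\oplus\OO)$, with torsor pulled back from the gerbe. The value of $\Omega^\sharp$ on it is an integral leg operator $\Pi(z)$. Constant sections contribute $1$, and all other sections have positive degree. So $\Pi^{-1}$ is integral too, by the geometric series.

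A node datum defines a chain of two such curves. The value of $\Omega^\sharp$ on the chain is integral, and equals $\Pi(z)D(z,w)\Pi(w)^t$. Hence $D$ is integral.

(2) The leg operator $D(z,-z)$ is integral, being the pullback of $D$ along $\ell\mapsto(\ell,\ell^\vee)$. It is fixed by the anti-involution $F(z)\mapsto F(-z)^t$. Define
\[
B(z)=D(z,-z)^{1/2}
\]
by the binomial series. Then $B(-z)^t=B(z)$, and $B^{\pm1}$ are integral over $\Z[\frac12]$. The theory $\Omega^\sharp B$ has the propagator
\[
D'=B(z)^{-1}D\big(B(w)^t\big)^{-1},
\]
and $D'(z,-z)=1$. Put
\[
U=\frac{D'-1}{z+w},\qquad\Omega'=e^U(\Omega^\sharp B).
\]
By Lemma \ref{operations}, $\Omega'$ is integral over $\Z[\frac12]$. By Lemma \ref{calculus} it equals $(e^{V'}\Phi_T)L'$, where $L'=LB$ and $V'=V+L'(z)UL'(w)^t$. Finally,
\[
1-(z+w)V'=L'(z)\big(D'-(D'-1)\big)L'(w)^t=L'(z)L'(w)^t.
\]
So $\Omega'$ is a Givental transform.

(3) All degrees are now nonnegative integers. After the substitution, $\Omega^\sharp$ is still integral and $(D-1)/4$ is integral. Since $(1+4x)^{\pm1/2}\in1+2x\Z[[x]]$, the operators $(B^{\pm1}-1)/2$ are integral. Hence so are $(D'-1)/2$ and $U/2$. Lemma \ref{operations}(c) finishes the proof.
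\end{proof}

\subsection{Sharpness}

The theory $\Omega$ itself can have any prime in its denominators.

\begin{ex}
Let $G$ be trivial. Let $X$ be the projective completion of $\OO(-1)^{\oplus(p+2)}$ over $Z=\PP^p$, with $p$ prime. Let $h$ be the hyperplane class of the base, and $\ell$ the class of a line in the zero section. All curves of class $k\ell$, for $k>0$, lie in $Z$.

By the toric mirror theorem \cite{CCIT}, the $I$-function of $X$ lies on Givental's cone. Its coefficient in class $k\ell$ is
\[
I_k=[Z]\cdot\frac{\prod_{m=1}^{k-1}(-h-mz)^{p+2}}{\prod_{m=1}^{k}(h+mz)^{p+1}}.
\]
Since $[Z]$ restricts to zero on $Z$, insertions of the nonnegative part of $zI_k$ contribute nothing in these classes. So $\langle h^p\rangle_{p\ell}$ is the coefficient of $z^{-2}$ in $\int h^pI_p$, namely $(p-1)!/p^{p+1}$. The divisor equation gives
\[
\langle h^p,h,h\rangle_{0,3,p\ell}=\frac{(p-1)!}{p^{p-1}}.
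\]
\end{ex}

The special role of $2$ in Theorem \ref{mainB} is not an artefact of the proof.

\begin{prop}\label{two}
Let $X$ be the projective completion of $\OO(-1)^{\oplus3}$ over $Z=\PP^3$, with $G=\{1,\gamma\}$ acting by $\pm1$ on the fibres. No Givental transform of $\Omega$, by series supported on classes of curves in $X/G$, is integral.
\end{prop}

\begin{proof}
Let $h$ and $\ell$ be as above, and let $\beta$ be the image of $\ell$ in $X/G$. Curves of class $\beta$ are lines in $Z$, and $\beta$ is not a sum of two nonzero curve classes. Let $1_Z$ and $\pt_Z$ be the unit and the point class of the component $Z$ of $X^\gamma$.

The stack $W=\M^G(0;\gamma,\gamma,1,1,1)$ is a smooth projective surface. Indeed, when a cover is cut at its ramified nodes, each piece contains an untwisted framing, so there are no automorphisms. For a theory $\Psi$, consider the coefficients of $q^\beta$ in
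\[
N_1=\int_W\Psi(1_Z,\pt_Z,h,h,h),\qquad N_2=\int_{\MM_{0,5}}\Psi(\ell,h,h,h,h),
\]
where the second integral is over trivial covers. Both are integers if $\Psi$ is integral. We show that $N_1-N_2=-\frac12$ for every Givental transform.

First take $\Psi=\Omega$. Then $N_2=0$, since $\ell$ has codimension five and restricts to zero on $Z$. For $N_1$, each untwisted framed marking ranges over the cover $P$, on which $h$ has degree two. So $N_1$ is $2^3$ times the two-point invariant of $1_Z$ and $\pt_Z$.

The two-pointed moduli space is smooth, of degree $\frac12$ over $\MM_{0,2}(\PP^3,1)$. Its obstruction bundle is three copies of the line $H^1(P,f^*\OO(-1))$. The bundle $\omega_P\otimes f^*\OO(1)$ has degree zero on every component of $P$. Evaluating its sections at the second marking, and using Serre duality, we see that this line has Chern class $-(\ev_2^*h+\bar\psi_2/2)$. Here $\bar\psi_2$ is the usual $\psi$-class on $\MM_{0,2}(\PP^3,1)$. By the string equation and the $J$-function of $\PP^3$,
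\[
\int\ev_2^*(\pt)\,\bar\psi_2^3=\langle\tau_2(\pt)\rangle_{0,1,1}=1.
\]
Thus $N_1=2^3\cdot\frac12\cdot(-\frac12)^3=-\frac12$.

Now apply a Givental transformation, and let $r$ be the coefficient of $q^\beta z^2$ in $L$. Then $r^t=-r$. As $\beta$ is indecomposable, each $N_i$ changes by a sum of terms in which the degree zero theory is modified once. The modification is a translation, a factor $r\psi^2$ at a marking, or a factor $-r(z-w)$ at a node. On the covers in question the degree zero theory is unobstructed. It integrates the product of its arguments over $X^\gamma$ or $X$.

Translations contribute nothing, since $\pt_Z\cdot h=0$ and $\ell\cdot h^2=0$. Every other term evaluates the bilinear form $r$ on the products of the insertions on the two sides of a marking or node.

In $N_1$, such a term vanishes unless it separates $\pt_Z$ from all three copies of $h$. If the marking or node is twisted, the term is a multiple of $r(\pt_Z,\pt_Z)$, which is zero by skew-symmetry. If it is untwisted, the term lies on the locus where the three untwisted markings collide. This consists of $2^3/2=4$ copies of $\MM_{0,4}$. On each, $r$ pairs the point class of $X$, on the rigid side, with $h^3$.

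In $N_2$, the only surviving terms separate $\ell$ and one copy of $h$ from the other three. Again there are four copies of $\MM_{0,4}$, and on each $r$ pairs the point class, on the rigid side, with $h^3$. So $N_1$ and $N_2$ change by the same amount.
\end{proof}

\end{document}
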